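\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmn}{Theorem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\no}{\mathrm{no}}

\begin{document}

\title[Finite flat models in arbitrary dimension]
{Connected components of moduli spaces of finite flat models
in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the non-ordinary locus in the moduli space of finite flat
models of constant weight $r$ is connected for every $d$-dimensional mod $p$
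Galois representation of a $p$-adic field $K$. This happens exactly when
$r\in\{1,d-1\}$, or $K$ is totally ramified, or the ramification index of $K$
is less than $p$. We answer the same question for all Hodge types up to
ramified base change, and apply the results to flat deformation rings.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p>2$, and let $K$ be a finite extension of $\Q_p$ with ramification index
$e$, residue degree $f$ and maximal unramified subfield $K_0$. Let $V$ be a
representation of $G_K$ of dimension $d\geq2$ over a finite field $\F$ of
characteristic $p$. A Hodge type is a family $\bv=(v_\psi)$ of integers
$0\leq v_\psi\leq d$, indexed by the embeddings $\psi:K\to\overline{\Q}_p$.
Kisin \cite{Ki2} constructed a projective scheme
$\mathscr{GR}^{\bv,\mathrm{loc}}_{V,0}$ of finite flat models of $V$, whose
connected components correspond to those of the generic fiber of the flat
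deformation ring of type $\bv$. We write $X^{\bv}(V)$ for its reduced base
change to $\Fb$.

Suppose that $v_\psi=r$ for all $\psi$, where $0<r<d$. We call a model
\emph{non-ordinary} if both it and its Cartier dual are connected. The
definition for general $\bv$ is given in Section \ref{sec:pre}. The
non-ordinary locus is always open and closed. For $d=2$ and $r=1$, Imai
\cite{Im1} showed that it is connected for every $K$ and $V$, as Kisin had
conjectured. Our first result gives the exact range in which this remains
true. We regard the empty set as connected.

\begin{thmn}
Let $0<r<d$ and $v_\psi=r$ for all $\psi$. The non-ordinary locus of
$X^{\bv}(V)$ is connected for every $\F$ and every $d$-dimensional $V$ if and
only if
\[
 r\in\{1,d-1\},\quad\text{or}\quad f=1,\quad\text{or}\quad e\leq p-1 .
\]
In every other case, there is a $V$ for which this locus consists of exactly
two points.
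\end{thmn}

For a general Hodge type, call $\psi$ \emph{non-trivial} if $0<v_\psi<d$, and
consider the following conditions.
\begin{enumerate}
\item[(A)] Either $v_\psi=1$ for all non-trivial $\psi$, or $v_\psi=d-1$ for
all non-trivial $\psi$.
\item[(B)] Any two non-trivial embeddings $\psi,\psi'$ agree on $K_0$ and
satisfy $|v_\psi-v_{\psi'}|\leq1$.
\end{enumerate}
Condition (A) always holds if $d=2$, and (B) always holds if $d=3$ and $f=1$.
For a finite extension $K'/K$, the type $\bv$ induces the type
$\bv'=(v_{\psi'|_K})_{\psi'}$ for $K'$. Both conditions are preserved if
$K'/K$ is totally ramified.

\begin{thmn}
If $\bv$ satisfies {\rm(A)} or {\rm(B)}, the non-ordinary locus of
$X^{\bv}(V)$ is connected for every $V$. If $\bv$ satisfies neither, then for
every totally ramified extension $K'/K$ of degree at least $p^f+2$ there is a
representation $V'$ of $G_{K'}$ such that the non-ordinary locus of
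$X^{\bv'}(V')$ is disconnected.
\end{thmn}

These statements combine Theorems \ref{main} and \ref{converse}. Under (A) we
also list all the other connected components (Proposition \ref{typeA}). They
are indexed by an explicit set of divisors of one polynomial.

For $d=2$ and $v_\psi=1$, Imai's theorem was preceded by the case $f=1$
\cite{Ki2} and the case of trivial $V$ \cite{Gee}, and he later gave a proof
that includes $p=2$ \cite{Im2}. Hellmann treated $d=2$ and arbitrary $\bv$
when $f=1$ \cite{He1} or $V$ is irreducible \cite{He2}. In higher dimension
the closest work is that of Chen and Nie \cite{CN}, who assume that $V$ is
absolutely irreducible. They prove connectedness for the types in (A), and for
$d=3$, $f=1$. They also show by examples that Kisin's general conjecture
\cite[2.4.16]{Ki2} is false. Their method rests on a normal form for simple
$\phi$-modules. We make no assumption on $V$, which may be reducible and
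wildly ramified, and we use no normal form.

Two points are not addressed here. For a fixed $K$ and a non-constant type
outside (A) and (B), our counterexamples need the numerical hypotheses of
Proposition \ref{nonparallel}, and we do not classify the remaining cases. We
also do not claim that our counterexamples have only scalar endomorphisms.

\subsection*{Notation}
We fix an algebraic closure $\Fb$ of $\F_p$ and put $\cO=\Fb[[u]]$. The
$u$-adic valuation is denoted by $v_u$. A variety is a reduced scheme of
finite type over $\Fb$, and we describe it by its closed points. The standard
basis vectors of $\Z^m$ are denoted by $\epsilon_j$, and the elementary
matrices by $E_{ab}$. For $\nu\in\Z^d$, we write $u^\nu$ for the diagonal
matrix with entries $u^{\nu_j}$. A permutation $w$ is identified with the
matrix $\sum_jE_{w(j)j}$.

\section{Preliminaries}\label{sec:pre}

Fix $n\geq1$ and powers $q_i>1$ of $p$ for $i\in\Z/n\Z$. A
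\emph{$\phi$-module} of rank $d$ is a graded space $M=\bigoplus_iM_i$, with
each $M_i$ of dimension $d$ over $\Fb((u))$, together with maps
$\phi:M_{i-1}\to M_i$ given in coordinates by
\[
 \phi(x)=A_ix^\phi,\qquad A_i\in GL_d\bigl(\Fb((u))\bigr).
\]
Here $x^\phi$ is obtained from $x$ by the substitution $u\mapsto u^{q_i}$.
Thus $\phi$ is injective and $\Fb$-linear. A \emph{lattice} is a sum
$L=\bigoplus_iL_i$ of $\cO$-lattices $L_i\subset M_i$. We write $\Phi L$ for
the lattice generated by $\phi(L)$. If the $A_i$ are the matrices in a basis
of $L$, we put $\deg_iL=v_u(\det A_i)$. If $L'\subset L$ has colength
$c=(c_i)_i$, then
\begin{equation}\label{degree}
 \deg_iL'=\deg_iL+q_ic_{i-1}-c_i .
\end{equation}
The map $c\mapsto(q_ic_{i-1}-c_i)_i$ is bijective on $\Q^n$, so the degrees
determine the colength.

Let $M^+$ be the set of $x\in M$ such that $\phi^j(x)\to0$. For a
$\phi$-stable lattice $L$, let $U(L)$ be the sum of its finite-dimensional
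$\phi$-stable $\Fb$-subspaces. We call a lattice $L$ \emph{nilpotent} if it is
$\phi$-stable and $\phi$ is nilpotent on $L/uL$. The following lemma is
standard; compare \cite[1.2]{Ki2}, and \cite{Ray}, \cite{CL} for maximal
models.

\begin{lem}\label{fitting}
Let $L\subset L'$ be $\phi$-stable lattices in $M$.
\begin{enumerate}
\item We have $L=U(L)\oplus(L\cap M^+)$ as graded spaces, and $uL\subset M^+$.
The space $U(L)$ maps isomorphically onto the largest subspace of $L/uL$ on
which $\phi$ is bijective. In particular, $L$ is nilpotent if and only if
$U(L)=0$.
\item The map $\phi$ is nilpotent on $L'/L$ if and only if $U(L)=U(L')$.
\item There is a largest $\phi$-stable lattice $\Lambda$ in $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Decompose $L/u^jL$ into the parts where $\phi$ is bijective and nilpotent.
Since $\phi$ is nilpotent on $uL/u^jL$, the bijective part does not depend on
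$j\geq1$. In the limit we get $L=U\oplus(L\cap M^+)$ with $U$
finite-dimensional. As $\phi$ is injective, it is bijective on every
finite-dimensional stable subspace. Hence $U=U(L)$. This proves (1), and (2)
follows from (1).

Fix any lattice $L_0$, let $v$ be the valuation on $M$ that it defines, and
take $h\geq0$ with $u^hL_0\subset\Phi L_0$. For $x\in M_{i-1}$ we have
$v(\phi(x))\leq q_iv(x)+h$. So $v(\phi^j(x))\to-\infty$ if $v(x)<-h$, and
every $\phi$-stable lattice lies in $u^{-h}L_0$. The lattice $u^jL_0$ is
$\phi$-stable for large $j$. Hence the sum of all $\phi$-stable lattices is a
lattice, which proves (3).
\end{proof}

Let $\mu=(\mu_i)_i$, where $\mu_i=(\mu_{i,1}\geq\cdots\geq\mu_{i,d})\in\Z^d$,
and let $a_{i,l}$ be the sum of the last $l$ entries of $\mu_i$. Let
$X_\mu(M)$ be the set of lattices $L$ such that $\deg_iL=a_{i,d}$ and, in a
basis of $L$, the matrix $u^{-a_{i,l}}\bigwedge^lA_i$ is integral for all $i$
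and $l$. This says that the elementary divisors of $A_i$ are dominated by
$\mu_i$. Put
\[
 H_{i,l}(L)=\Bigl(u^{-a_{i,l}}\textstyle\bigwedge^lA_i\Bigr)\bmod u .
\]
We call $L\in X_\mu(M)$ \emph{non-ordinary} if
$H_{n,l}(L)\cdots H_{1,l}(L)$ is nilpotent for every $1\leq l\leq d-1$. Let
$X^{\no}_\mu(M)$ be the set of such $L$.

The following three operations preserve $X_\mu(M)$ and $X^{\no}_\mu(M)$.

\emph{Twisting.} Multiply $A_i$ by $u^m$ and add $m$ to each entry of $\mu_i$.

\emph{Duality.} Put $h_i=\mu_{i,1}$. Make the $\Fb((u))$-dual $M^\vee$ into a
$\phi$-module by the rule
$\langle\phi(x),\phi(y)\rangle=u^{h_i}\langle x,y\rangle^\phi$ for
$x\in M_{i-1}$ and $y\in M^\vee_{i-1}$. Replace $L$ by the dual lattice
$L^\vee$, and $\mu_{i,j}$ by $h_i-\mu_{i,d+1-j}$. The isomorphism
$\bigwedge^lL\cong\bigwedge^{d-l}L^\vee\otimes\det L$ exchanges the conditions
for $l$ and $d-l$.

\emph{Deleting an index.} If $n\geq2$ and $\mu_i=0$, then $L_i=(\Phi L)_i$ for
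all $L\in X_\mu(M)$. Omit $M_i$, use $\phi^2:M_{i-1}\to M_{i+1}$, and replace
$q_{i+1}$ by $q_iq_{i+1}$. Every $\phi$-module for the new data arises in this
way, as we see by taking $A_i=1$.

After twisting, all points of $X_\mu(M)$ are $\phi$-stable, so they have a
fixed colength in $\Lambda$. Thus $X_\mu(M)$ is a closed subvariety of a
Grassmannian. The coefficients of the characteristic polynomial of
$H_{n,l}\cdots H_{1,l}$ are regular functions on it, hence locally constant.
Therefore $X^{\no}_\mu(M)$ is a union of connected components.

We recall the relation to finite flat models. Take $n=f$ and $q_i=p$, and index
the embeddings of $K_0$ by $\Z/f\Z$. The \'etale $\phi$-module that Kisin
attaches to $V(-1)$ gives a $\phi$-module $M$ by extension of scalars. By
\cite[Proposition 2.4.6]{Ki2},
\begin{equation}\label{dictionary}
 X^{\bv}(V)=X_\mu(M),\qquad
 \mu_{i,j}=\sharp\{\psi\text{ above }i\mid v_\psi\leq d-j\}.
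\end{equation}
This defines the non-ordinary locus of $X^{\bv}(V)$. Conversely, let $M$ be
defined over a finite field, and suppose $X_\mu(M)\neq\emptyset$ for such a
$\mu$. A point of $X_\mu(M)$ satisfies $u^eL\subset\Phi L\subset L$ and is
defined over a finite field $\F$. It comes from a finite flat group scheme with
an $\F$-action by \cite[Theorem 2.3.5]{Ki1}, and $M$ is attached to the generic
fiber $V$ of this group scheme.

We call $\mu$ \emph{normalized} if $h_i=\mu_{i,1}>\mu_{i,d}=0$ for all $i$, and
we put
\[
 R(\mu)=\{\,j\mid\mu_{i,j}>\mu_{i,j+1}\text{ for some }i\,\}.
\]
If $\bv$ has a non-trivial embedding, twisting and deleting indices turn
\eqref{dictionary} into a normalized $\mu$. Then $n$ is the number of
restrictions to $K_0$ of non-trivial embeddings, and
\begin{equation}\label{reduction}
 q_i\leq p^f,\qquad R(\mu)=\{\,d-v_\psi\mid\psi\text{ is non-trivial}\,\}.
\end{equation}
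From now on $\mu$ is normalized.

\begin{lem}\label{description}
\begin{enumerate}
\item Suppose $\mu_i=(h_i,0,\ldots,0)$ for all $i$. Then $X_\mu(M)$ consists of
the $\phi$-stable lattices with $\deg_iL=h_i$. Such a lattice is non-ordinary
if and only if it is nilpotent.
\item Suppose $R(\mu)\subset\{r,r+1\}$ with $1\leq r\leq d-1$. Then $X_\mu(M)$
consists of the lattices with $\deg_iL=a_{i,d}$ such that $L$ and $L^\vee$ are
$\phi$-stable. Such a lattice is non-ordinary if and only if $L$ and $L^\vee$
are nilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
The integrality and nilpotency conditions for $l=1$ say that $L$ is
$\phi$-stable and nilpotent, respectively. They imply the corresponding
conditions for every $l$ such that all $a_{i,l}$ vanish. This covers
$l\leq d-1$ in (1), and $l\leq d-r-1$ in (2). The same argument for $L^\vee$
covers $l\geq d-r$ in (2).
\end{proof}

For constant $\bv$, the lattices $L$ and $L^\vee$ are nilpotent exactly when the
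group scheme has no non-zero multiplicative subgroup and no non-zero \'etale
quotient. So our definition agrees with the one in the introduction.

The next lemma is a well-known instance of the connectedness of fixed loci of
unipotent groups (cf.\ \cite{Hor}).

\begin{lem}\label{flag}
Let $N$ be a finite-dimensional $\Fb$-vector space with a set of
endomorphisms. Suppose that they preserve a complete flag and act by zero on
its graded pieces. Then, for $0\leq m\leq\dim N$, the variety of
$m$-dimensional stable subspaces is non-empty and connected.
\end{lem}

\begin{proof}
The flag gives one such subspace, and the hypothesis passes to stable
subquotients. Let $W\neq W'$ be two points, and put $I=W\cap W'$. Choose stable
subspaces $I\subset W^-\subset W$ and $I\subset W^+\subset W'$ with
$\dim W/W^-=\dim W^+/I=1$. All the endomorphisms vanish on the plane
$(W+W^+)/W^-$. Its lines give a $\mathbb{P}^1$ joining $W$ to $W^-+W^+$, and
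the latter meets $W'$ in a space larger than $I$. We conclude by induction.
\end{proof}

We will also use the following fact. If a morphism of projective varieties has
non-empty connected fibers and connected target, then its source is connected.

\section{Main theorem}

We begin with condition (A). The induction below is modeled on the usual proof
that punctual Hilbert schemes are connected. The additional point is to compare
modifications at different indices $i$.

\begin{lem}\label{sublattices}
Let $Q$ be a nilpotent lattice in a $\phi$-module of positive rank. For
$c\in\Z^n$, let $S(c)$ be the variety of $\phi$-stable sublattices of $Q$ of
colength $c$, and put $\delta_i(c)=\deg_iQ+q_ic_{i-1}-c_i$. Then $S(c)$ is
connected. It is non-empty if and only if $c_i\geq0$ and $\delta_i(c)\geq0$ for
all $i$.
\end{lem}

\begin{proof}
Call $c$ admissible if it satisfies these inequalities. They are necessary by
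\eqref{degree}. We use two remarks on a $\phi$-stable sublattice $L\subset Q$.
First, $L$ is nilpotent, so its degrees are not all zero. Second, every graded
subspace between $uL+\Phi L$ and $L$ is a $\phi$-stable lattice, and
$(L/(uL+\Phi L))_i\neq0$ if and only if $\deg_iL>0$.

Let $c$ be admissible, and take $c'\leq c$ maximal with $S(c')\neq\emptyset$.
Suppose $c'_i<c_i$. Then $\delta_i(c')=0$ by maximality and the second remark.
Hence
\[
 0\leq\delta_i(c)=q_i(c_{i-1}-c'_{i-1})-(c_i-c'_i),
\]
and so $c'_{i-1}<c_{i-1}$. Repeating this, we find $\delta_j(c')=0$ for all $j$,
against the first remark. Thus $c'=c$ and $S(c)\neq\emptyset$.

We prove connectedness for admissible $c$ by induction on $\sum c_i$. The case
$c=0$ is clear, so let $c\neq0$. For each $i$ such that $c-\epsilon_i$ is
admissible, put
\[
 Z_i=\{(L,L')\in S(c)\times S(c-\epsilon_i)\mid
 uL'+\Phi L'\subset L\subset L'\}.
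\]
Every $L'\in S(c-\epsilon_i)$ has $\deg_iL'>0$. Indeed, this is the first remark
if $n=1$, and $\deg_iL'=\delta_i(c)+1$ if $n\geq2$. So the fibers of
$Z_i\to S(c-\epsilon_i)$ are non-empty projective spaces. By induction $Z_i$ is
connected, and so is its image $S_i\subset S(c)$.

The $S_i$ cover $S(c)$. In fact, for $L\in S(c)$ the kernel of $\phi$ on $Q/L$ is
non-zero, graded and stable under $u$. It contains a non-zero homogeneous
element killed by $u$, and adjoining this element to $L$ gives a suitable $L'$.

It remains to show that $S_i\cap S_j\neq\emptyset$ for $i\neq j$. For the
componentwise minimum of two vectors $b,b'$, we have
\[
 \delta_m\bigl(\min(b,b')\bigr)\geq\min\bigl(\delta_m(b),\delta_m(b')\bigr)
 \qquad\text{for all }m .
\]
So $c-\epsilon_i-\epsilon_j=\min(c-\epsilon_i,c-\epsilon_j)$ is admissible. Take
$L''\in S(c-\epsilon_i-\epsilon_j)$. Then
$\deg_iL''=\delta_i(c-\epsilon_j)+1>0$, and likewise $\deg_jL''>0$. Hence there
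is a lattice $L\supset uL''+\Phi L''$ of colength $\epsilon_i+\epsilon_j$ in
$L''$. The two lattices strictly between $L$ and $L''$ show that
$L\in S_i\cap S_j$.
\end{proof}

For a $\phi$-stable lattice $L$, let $P_L\in\Fb[T]$ be the characteristic
polynomial of $\phi^n$ on $U(L)_0$. Recall that $\Lambda$ is the largest
$\phi$-stable lattice.

\begin{prop}\label{typeA}
Suppose $\mu_i=(h_i,0,\ldots,0)$ for all $i$. Define $c\in\Q^n$ by
\[
 h_i=\deg_i\Lambda+q_ic_{i-1}-c_i .
\]
If $c\notin\Z^n$, then $X_\mu(M)$ is empty. Otherwise $L\mapsto P_L$ induces a
bijection from $\pi_0(X_\mu(M))$ to the set of monic divisors $P$ of $P_\Lambda$
such that
\[
 \deg P_\Lambda-\min_ic_i\leq\deg P\leq d-1 .
\]
The non-ordinary locus is the locus $P_L=1$, and so it is connected.
\end{prop}

\begin{proof}
By Lemma \ref{description} and \eqref{degree}, $X_\mu(M)$ is the variety of
$\phi$-stable lattices of colength $c$ in $\Lambda$. So assume $c\in\Z^n$. The
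characteristic polynomial of $\phi^n$ on $(L/uL)_0$ is $T^{d-\deg P_L}P_L$, and
$P_L(0)\neq0$. Hence $P_L$ is locally constant. It divides $P_\Lambda$, and
$\deg P_L<d$ because $h_i>0$.

Fix a monic divisor $P$ of $P_\Lambda$ of degree less than $d$, and put
$m=\deg P_\Lambda-\deg P$. Let $X^P$ be the locus $P_L=P$. We must show that
$X^P$ is connected, and that it is non-empty exactly when $c_i\geq m$ for all $i$.

Let $G$ be the variety of graded $\phi$-stable subspaces $U\subset U(\Lambda)$
such that $\phi^n$ has characteristic polynomial $P$ on $U_0$. To give $U$ is to
give a $\phi^n$-stable subspace of prescribed dimension in each generalized
eigenspace of $U(\Lambda)_0$. So $G$ is non-empty and connected by Lemma
\ref{flag}. Put
\[
 Z=\{(L,U)\in X^P\times G\mid U\subset L\}.
\]
For such a pair $U=U(L)$ by dimension, so $Z\to X^P$ is bijective.

We compute the fiber of $Z$ over $U\in G$. The space
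$\Lambda_U=U\oplus(\Lambda\cap M^+)$ contains $u\Lambda$. It is a $\phi$-stable
lattice of colength $(m,\ldots,m)$ in $\Lambda$, and $U(\Lambda_U)=U$. By Lemma
\ref{fitting}, a $\phi$-stable lattice $L$ has $U(L)=U$ if and only if
$\cO U\subset L\subset\Lambda_U$. By the same lemma, $\cO U$ is an $\cO$-direct
summand of $\Lambda_U$, and $Q=\Lambda_U/\cO U$ is a nilpotent lattice of rank
$d-\deg P>0$ with the same degrees as $\Lambda_U$. So the fiber is the variety
$S(c')$ for $Q$, where $c'_i=c_i-m$ and $\delta_i(c')=h_i>0$. By Lemma
\ref{sublattices} it is connected, and it is non-empty exactly when all
$c_i\geq m$. This condition does not depend on $U$, and the claim follows.
\end{proof}

Next we treat condition (B). Part (1) below is essentially Raynaud's uniqueness
theorem \cite[3.3]{Ray}.

\begin{prop}\label{typeB}
Suppose $R(\mu)\subset\{r,r+1\}$ with $1\leq r\leq d-1$. Let $L,L'\in X_\mu(M)$
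satisfy $U(L)=U(L')$ and $U(L^\vee)=U(L'^\vee)$.
\begin{enumerate}
\item If $h_i\leq q_i-1$ for all $i$, then $L=L'$.
\item If $n=1$, then $L$ and $L'$ lie on the same connected component.
\end{enumerate}
\end{prop}

\begin{proof}
We use a variant of Fontaine's operator $\psi$. Define $C_i$ on $\Fb((u))$ by
\[
 C_i\Bigl(\sum_jb_ju^j\Bigr)=\sum_jb_{q_ij-1}u^{j-1}.
\]
Then $C_i(ab^\phi)=C_i(a)b$, and $C_i$ preserves the coefficient $\Res$ of
$u^{-1}$. Since $M_i=\bigoplus_{0\leq j<q_i}u^j\phi(M_{i-1})$, there is a unique
additive map $\theta:M_i\to M_{i-1}$ such that
\begin{equation}\label{theta}
 \theta\bigl(a\phi(x)\bigr)=C_i(u^{h_i}a)x
 \qquad\bigl(a\in\Fb((u)),\ x\in M_{i-1}\bigr).
\end{equation}
It is $\Fb$-linear and satisfies $\theta u^{q_i}=u\theta$ and
$\Res\langle\theta(x),y\rangle=\Res\langle x,\phi(y)\rangle$. A lattice and its
dual are the annihilators of each other under $\Res\langle\ ,\ \rangle$. So a
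lattice is $\theta$-stable if and only if its dual is $\phi$-stable.

Put $N=(L+L')/(L\cap L')$. The operators $u$, $\phi$ and $\theta$ act on $N$.
Lemma \ref{fitting}(1) gives $U(L\cap L')=U(L)=U(L+L')$, so $\phi$ is nilpotent
on $N$. In the same way $\phi$ is nilpotent on
$(L^\vee+L'^\vee)/(L^\vee\cap L'^\vee)$, which is the dual of $N$. Hence $\theta$
is nilpotent on $N$.

In case (1), we have $\theta(u^{q_i-1-h_i}\phi(x))=x$ by \eqref{theta}. So $\phi$
is also injective on $N$, and $N=0$.

For (2) we drop the index $i$, and by (1) we may assume $h\geq q$. We claim that
every non-zero quotient $N'$ of $N$ by a subspace stable under $u,\phi,\theta$
contains a non-zero element killed by all three. The relation
$u\theta=\theta u^q$ shows that $\theta$ preserves $\ker u$. So
$\ker u\cap\ker\theta\neq0$ in $N'$. Among its non-zero elements choose $x$ with
$\phi^m(x)=0$ for the smallest possible $m$. Suppose $\phi(x)\neq0$, and take
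$j\geq0$ such that $y=u^j\phi(x)\neq0$ and $uy=0$. Since $h+j\geq q$, we have
$C(u^{h+j})\in u\cO$, and so $\theta(y)=0$ by \eqref{theta}. But
$\phi^{m-1}(y)=0$, which contradicts the choice of $x$. This proves the claim.

Thus Lemma \ref{flag} applies to $N$. By \eqref{degree}, $L$ and $L'$ give stable
subspaces of $N$ of the same dimension. By Lemma \ref{description}(2), every
stable subspace of this dimension gives a point of $X_\mu(M)$. Hence $L$ and $L'$
lie on a connected subvariety of $X_\mu(M)$.
\end{proof}

\begin{thm}\label{main}
Suppose that $\bv$ satisfies {\rm(A)} or {\rm(B)}, or that $\bv$ is constant and
$e\leq p-1$. Then the non-ordinary locus of $X^{\bv}(V)$ is connected for every
$V$.
\end{thm}

\begin{proof}
If no embedding is non-trivial, all $H_{i,1}$ are invertible and the locus is
empty. Otherwise we pass to the normalized $\mu$ and use \eqref{reduction}.

Under (A) we may assume $R(\mu)=\{1\}$ by duality, and Proposition \ref{typeA}
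applies. In the other two cases, non-ordinary points have $U(L)=0$ and
$U(L^\vee)=0$ by Lemma \ref{description}(2). Under (B) we have $n=1$, and
Proposition \ref{typeB}(2) applies. In the last case $h_i=e$ and $q_i=p$, and
Proposition \ref{typeB}(1) applies.
\end{proof}

\section{Counterexamples}

In this section we use that $p$ is odd, and in particular that $q_i\geq3$. We
first consider the case where $R(\mu)$ has one element.

\begin{prop}\label{parallel}
Suppose $n\geq2$, $R(\mu)=\{r\}$ with $2\leq r\leq d-2$, and $h_i\geq q_i$ for all
$i$. Then there is a $\phi$-module $M$ defined over $\F_p$ such that
$X^{\no}_\mu(M)$ consists of exactly two points.
\end{prop}

\begin{proof}
By duality we may assume $m=d-2r\geq0$. Let each $Q_i$ be free over $\cO$ with
basis
\[
 x_1,\ldots,x_r,\quad y_1,\ldots,y_r,\quad z_1,\ldots,z_m,
\]
and put $z_{m+1}=x_1$. We define a second basis $x'_j,y'_j,z'_j$ of $Q_i$. For
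$i\neq1$ it is equal to the first. For $i=1$ we put
\[
 x'_j=(-1)^jy_j,\qquad y'_1=z_1,\qquad y'_j=x_j\ \ (j\geq2),\qquad z'_j=z_{j+1}.
\]
Define pairs of integers $(b_j,s_j)$, depending on $i$, by the table
\[
\begin{array}{c|ccc}
 & j=1 & j=2 & 3\leq j\leq r\\ \hline
 i=1 & (1,\ q_i-2) & (q_i-2,\ 1) & (0,\ 1)\\
 i\neq1 & (1,\ q_i-1) & (q_i-2,\ 2) & (0,\ 1)
\end{array}
\]
Then $0\leq b_j\leq q_i-2$, $1\leq s_j\leq q_i-1$ and $\sum_jb_j=q_i-1$. Let
$M=Q[1/u]$, and define $\phi:M_{i-1}\to M_i$ by
\[
 \phi(x_j)=u^{h_i-b_j}x'_j+u^{s_j}y'_j,\qquad
 \phi(y_j)=y'_j,\qquad \phi(z_j)=z'_j .
\]
On the dual bases, which we mark with a star, we have
\begin{equation}\label{dualphi}
 \phi(x_j^*)=u^{b_j}x_j^{\prime*},\qquad
 \phi(y_j^*)=-u^{b_j+s_j}x_j^{\prime*}+u^{h_i}y_j^{\prime*},\qquad
 \phi(z_j^*)=u^{h_i}z_j^{\prime*}.
\end{equation}
Modulo $u$, the map $\phi$ kills the $x_j$, and its iterates send every other
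basis vector to some $x_j$. So $Q$ is nilpotent. Modulo $u$, it also kills every
dual basis vector except $x_j^*$ for $j\geq3$, and its iterates send this vector
to $\pm y_j^*$. So $Q^\vee$ is nilpotent.

We claim that $Q$ contains every nilpotent lattice $L$. Otherwise, since
$L\subset M^+$, the module $(L+Q)/Q$ has a non-zero homogeneous element killed by
$u$ and $\phi$. Write it as $u^{-1}x$, where $x\neq0$ is an $\Fb$-linear
combination of the basis of $Q_{i-1}$. Then $\phi(x)\in u^{q_i}Q_i$. As
$1\leq s_j\leq q_i-1$, the coefficients of $y'_j$ and $z'_j$ in $\phi(x)$ show that
$x=0$. This proves the claim.

Let $L\in X^{\no}_\mu(M)$. Then $L\subset Q$. Since $\deg_iQ=rh_i-(q_i-1)$, the
colength is $(1,\ldots,1)$ by \eqref{degree}. So
$L_i^\vee=Q_i^\vee+\Fb u^{-1}\ell_i$, where $\ell_i$ is a non-zero $\Fb$-linear
combination of the dual basis. Let $\bar\phi$ be the map induced on $Q/uQ$. The
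$\phi$-stability of $L$ and of $L^\vee$ means, respectively, that for all $i$
\begin{align}
 \ell_i\circ\bar\phi&\in\Fb\ell_{i-1},\label{first}\\
 \phi(\ell_{i-1})&\in\Fb u^{q_i-1}\ell_i+u^{q_i}Q_i^\vee.\label{second}
\end{align}
By \eqref{dualphi} and \eqref{second}, every $\ell_i$ vanishes on all $x_j$, and on
$y_j$ for $j\geq3$. For $i\neq1$, the form $\ell_i\circ\bar\phi$ therefore has the
same coordinates as $\ell_i$. By \eqref{first}, we may scale the $\ell_i$ so that
they all have the same coordinates, and we call this form $\ell$.

The matrix of $\bar\phi$ for $i=1$ is nilpotent. So \eqref{first} for $i=1$ says
that $\ell\circ\bar\phi=0$, that is, $\ell(z_j)=0$ for all $j$. Thus
$\ell=\alpha y_1^*+\beta y_2^*$ with $\alpha,\beta\in\Fb$. For such a form
\[
 \phi(\ell)\equiv
 \begin{cases}
 u^{q_1-1}(\alpha y_1^*-\beta y_2^*)&\text{if }i=1,\\
 0&\text{if }i\neq1
 \end{cases}
 \pmod{u^{q_i}Q_i^\vee}.
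\]
So \eqref{second} holds if and only if $\alpha\beta=0$.

Conversely, $\ell=y_1^*$ and $\ell=y_2^*$ satisfy \eqref{first} and
\eqref{second}, and they give two points $L$ of $X_\mu(M)$. Both are nilpotent,
because they lie in $Q$. As $n\geq2$, the last congruence shows that $\phi$ is
nilpotent on $L^\vee/Q^\vee$. So $L^\vee$ is nilpotent by Lemma \ref{fitting}, and
both points are non-ordinary.
\end{proof}

For the remaining types we construct an isolated point together with a second
point. As in the examples of Chen and Nie \cite{CN}, we start from monomial
matrices and two lattices that differ by a coroot. We then add a perturbation of
order $u^{q_i-1}$, which makes one lattice isolated however large $\mu$ is.

Given permutations $w_i$ of $\{1,\ldots,d\}$ for $i\in\Z/n\Z$, put
\[
 \Gamma_i=\{(a,b)\mid a<b,\ w_i^{-1}(a)>w_i^{-1}(b)\}.
\]
We regard $\Gamma_i$ as a graph on $\{1,\ldots,d\}$.

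\begin{lem}\label{permutations}
Suppose that
\begin{equation}\label{bad}
 n\geq2\text{ and }\sharp R(\mu)\geq2,\quad\text{or}\quad
 n=1\text{ and }\max R(\mu)-\min R(\mu)\geq2 .
\end{equation}
Then there are permutations $w_i$ with the following properties for all $i$.
\begin{enumerate}
\item[(a)] The product $w_n\cdots w_1$ is a $d$-cycle, $\Gamma_i$ is a forest, and
$(1,d)\notin\Gamma_i$.
\item[(b)] Put $\alpha=w_i^{-1}(1)$ and $\beta=w_i^{-1}(d)$. Then $\alpha=1$ or
$\mu_{i,\alpha}<\mu_{i,1}$, and $\beta=d$ or $\mu_{i,\beta}>\mu_{i,d}$.
\item[(c)] If $(1,b)\in\Gamma_{i-1}$, then $\mu_{i,b}>\mu_{i,d}$. If
$(a,d)\in\Gamma_{i-1}$, then $\mu_{i,a}<\mu_{i,1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $r=\min R(\mu)$ and $s=\max R(\mu)$. If $n=1$, take the cycle
\[
 w_1=(1,2,\ldots,r,\ r+2,r+3,\ldots,s,\ d,d-1,\ldots,s+1,\ r+1).
\]
Then $\alpha=r+1$ and $\beta=s$. The graph $\Gamma_1$ is the tree with edges
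\begin{gather*}
 (1,b)\ \ (2\leq b\leq r\text{ or }b=r+2),\qquad
 (r+1,b)\ \ (r+2\leq b\leq s),\\
 (a,d)\ \ (a=r+1\text{ or }s<a<d).
\end{gather*}
The three properties follow.

Let $n\geq2$. The sets $\{i\mid\mu_{i,1}>\mu_{i,s}\}$ and
$\{i\mid\mu_{i,s}>\mu_{i,d}\}$ are non-empty and cover $\Z/n\Z$. So there is a
non-empty proper subset $D\subset\Z/n\Z$ that lies in the first set and whose
complement lies in the second. Choose $i\in D$ with $i+1\notin D$, and
$j\notin D$ with $j+1\in D$. Take the cycles
\[
 w_i=(1,2,\ldots,s),\qquad w_j=(d,d-1,\ldots,s),
\]
and let the other permutations be trivial. The supports of the two cycles meet
only in $s$, so their product is a $d$-cycle. We have
$\Gamma_i=\{(1,b)\mid1<b\leq s\}$ and $\Gamma_j=\{(a,d)\mid s\leq a<d\}$. Now (a)
is clear, and (b) and (c) follow from the choice of $i$ and $j$.
\end{proof}

Fix such permutations. For $t\in\Fb$, let $M(t)$ be the $\phi$-module with
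matrices
\[
 A_i=w_iu^{\mu_i}g_i,\qquad g_i=1+tu^{q_i-1}\xi_i,\qquad
 \xi_i=\sum_{(a,b)\in\Gamma_{i-1}}E_{ba}.
\]
Let $L$ be the standard lattice. It lies in $X_\mu(M(t))$.

\begin{lem}\label{isolated}
For all but finitely many $t$, the point $L$ is isolated in $X_\mu(M(t))$.
\end{lem}

\begin{proof}
We show that the tangent space at $L$ vanishes. A tangent vector is a lattice
$((1+\varepsilon Y_i)L_i)_i$ over $\Fb[\varepsilon]/(\varepsilon^2)$, where
$Y_i\in u^{-1}M_d(\Fb[u^{-1}])$. Choose a basis of the universal lattice near
$L$. Since $X_\mu(M(t))$ is reduced, the $i$-th matrix of $\phi$ then defines a
morphism to the Schubert variety of $\mu_i$ in the affine Grassmannian. The
point $A_i$ lies in its open $GL_d(\cO)$-orbit, whose tangent space is the image
of $M_d(\cO)$. Therefore
\[
 Y_i-A_iY_{i-1}^\phi A_i^{-1}\in M_d(\cO)+A_iM_d(\cO)A_i^{-1}.
\]
In terms of entries, this says
\begin{equation}\label{tangent}
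 (Y_i)_{w_i(a)w_i(b)}\equiv
 u^{\mu_{i,a}-\mu_{i,b}}\bigl(g_iY_{i-1}^\phi g_i^{-1}\bigr)_{ab}
 \pmod{u^{\min(0,\,\mu_{i,a}-\mu_{i,b})}\cO}.
\end{equation}
If the largest pole order $m$ among the $Y_j$ is attained by $Y_{i-1}$, then
\eqref{tangent} gives $q_im\leq m+h_i$. So $m\leq\max_jh_j$, and \eqref{tangent}
is a finite linear system whose coefficients are polynomials in $t$. Suppose that
it has a non-zero solution for infinitely many $t$. Then it has a solution
$Y+tY'+\cdots$ over $\Fb[t]$ with $Y\neq0$.

Take $a=b$ in \eqref{tangent} and compare the coefficients of $t$. All the terms
involve only negative powers of $u$, so we get the equality
\[
 (Y'_i)_{w_i(a)w_i(a)}=(Y'_{i-1})^\phi_{aa}
 +u^{q_i-1}[\xi_i,Y_{i-1}]^\phi_{aa}.
\]
The exponents of $u$ in the two terms on the right are congruent to $0$ and $-1$
modulo $q_i$, respectively, so there is no cancellation. A non-zero diagonal entry
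of $Y'$ would thus give another one of larger pole order. Hence the diagonal of
$Y'$ is zero, and so is the diagonal of $[\xi_i,Y_{i-1}]$. The latter equals
\[
 \sum_{(a,b)\in\Gamma_{i-1}}(Y_{i-1})_{ab}(E_{bb}-E_{aa}).
\]
These matrices $E_{bb}-E_{aa}$ are linearly independent, because $\Gamma_{i-1}$ is
a forest. We conclude that
\begin{equation}\label{vanish}
 (Y_i)_{ab}=0\qquad\text{for all }i\text{ and all }(a,b)\in\Gamma_i .
\end{equation}

Now $Y$ satisfies \eqref{tangent} with $g_i=1$. Suppose $(Y_{i-1})_{ab}\neq0$ with
$a\geq b$. Then $\mu_{i,a}\leq\mu_{i,b}$, so $(Y_i)_{w_i(a)w_i(b)}$ has strictly
larger pole order. Moreover $w_i(a)\geq w_i(b)$ by \eqref{vanish}. We could repeat
this forever, which is absurd. So every $Y_i$ is strictly upper triangular.

Finally suppose $(Y_i)_{w_i(a)w_i(b)}\neq0$. Then $w_i(a)<w_i(b)$, so $a<b$ by
\eqref{vanish}. Hence \eqref{tangent} is a congruence modulo $\cO$, and
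$(Y_{i-1})_{ab}\neq0$. We can repeat this too. Since $w_n\cdots w_1$ is a
$d$-cycle, we reach a non-zero entry in the last row of some $Y_j$. This is a
contradiction.
\end{proof}

\begin{lem}\label{companion}
Suppose that, for every $i$, we have $h_i\geq q_i+2$ and unequal entries of $\mu_i$
differ by at least $3$. Put $\lambda=\epsilon_d-\epsilon_1$ and $L'=u^\lambda L$.
Then $L$ and $L'$ belong to $X^{\no}_\mu(M(t))$ for every $t$.
\end{lem}

\begin{proof}
Both lattices have the required degrees. Fix $1\leq l\leq d-1$. For a subset
$I\subset\{1,\ldots,d\}$ with $l$ elements, put
$\kappa_i(I)=\sum_{j\in I}\mu_{i,j}-a_{i,l}$. This is either $0$ or at least $3$.

We first note that no sequence $J_0,J_1,\ldots$ of such subsets satisfies
\begin{equation}\label{path}
 J_i=w_i(J_{i-1})\quad\text{and}\quad\kappa_i(J_{i-1})=0
 \qquad\text{for all large }i .
\end{equation}
Otherwise $\kappa_1$ would vanish on all translates of some subset under the
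$d$-cycle $w_n\cdots w_1$. One translate contains $1$, and so it also contains all
$j$ with $\mu_{1,j}=0$. Another omits $d$, and so it contains only such $j$. These
two sets cannot have the same size.

The non-zero entries of $H_{i,l}(L)$ are in the positions $(w_i(J),J)$ with
$\kappa_i(J)=0$. If $H_{n,l}(L)\cdots H_{1,l}(L)$ were not nilpotent, following
non-zero entries would give a sequence as in \eqref{path}. So $L$ is non-ordinary.

For $L'$, fix $i$ and drop it from the notation. With $\alpha,\beta$ as in (b), the
matrix of $\phi$ on $L'$ is $wB$, where
\[
 B=u^{\mu+\epsilon_\alpha-\epsilon_\beta}\,g\,u^{q\lambda}.
\]
Consider a non-zero term in the expansion of the minor of $B$ with rows $I$ and
columns $J$. Let $m$ be the number of off-diagonal entries in this term. Its
valuation is $a_l+\Delta$, where $\Delta=\kappa(I)+\eta+\rho$ and
\[
 \eta=[\alpha\in I]-[\beta\in I],\qquad
 \rho=(q-1)m+q[d\in J]-q[1\in J].
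\]
Here a bracket is $1$ if the statement in it holds, and $0$ otherwise. As $g$ is
lower triangular, $1\in I$ implies $1\in J$, and $d\in J$ implies $d\in I$. If
$1\in J\setminus I$, the term has an off-diagonal entry in column $1$. If
$d\in I\setminus J$, it has one in row $d$. These two entries are different by (a).
There are four cases.

\emph{Case 1: $1\in I$ and $d\notin I$.} Then $\kappa(I)\geq h\geq q+2$ and
$\rho\geq-q$. So $\Delta>0$.

\emph{Case 2: $1\notin I$ and $d\notin I$.} Then $\rho\geq-1$, so $\Delta>0$ unless
$\kappa(I)=0$. If $\kappa(I)=0$, then $\mu_j=\mu_d$ for all $j\in I$. So
$\beta\notin I$ by (b), and $1\notin J$ by (c). Hence $\eta\geq0$ and $\rho=(q-1)m$.

\emph{Case 3: $1\in I$ and $d\in I$.} Again $\rho\geq-1$, so $\Delta>0$ unless
$\kappa(I)=0$. If $\kappa(I)=0$, then $I$ contains all $j$ with $\mu_j<\mu_1$. So
$\alpha\in I$ by (b), and $\eta\geq0$. If $d\in J$, then $\rho=(q-1)m$. If
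$d\notin J$, the term has an entry in a position $(d,a)$ with $a\neq d$, and
$a\in I$ by (c). Then its entry in row $a$ is also off-diagonal, so
$\rho\geq q-2>0$.

\emph{Case 4: $1\notin I$ and $d\in I$.} If $1\in J$ and $d\notin J$, then
$\rho\geq q-2\geq1$. Otherwise $\rho\geq q-1\geq2$.

In all cases $\Delta\geq0$, so $L'\in X_\mu(M(t))$. Call a subset exceptional if it
contains $1$ but not $d$. The four cases show that $\Delta=0$ has two consequences.
First, $\eta\leq0$, which means that $w(I)$ is not exceptional. Second, either $J$
is exceptional, or $I=J$ and $\kappa(J)=0$.

Suppose that $H_{n,l}(L')\cdots H_{1,l}(L')$ is not nilpotent. Then there is an
infinite sequence $J_0,J_1,\ldots$ such that the $(J_i,J_{i-1})$-entry of
$H_{i,l}(L')$ is non-zero for all $i\geq1$. By the first consequence, $J_i$ is not
exceptional for $i\geq1$. By the second, the sequence satisfies \eqref{path}, which
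is impossible. So $L'$ is non-ordinary.
\end{proof}

\begin{prop}\label{nonparallel}
Suppose that \eqref{bad} holds. Suppose also that, for every $i$, we have
$h_i\geq q_i+2$ and unequal entries of $\mu_i$ differ by at least $3$. Then
$X^{\no}_\mu(M)$ is disconnected for some $M$ defined over a finite field.
\end{prop}

\begin{proof}
Take $M=M(t)$ with $t$ as in Lemma \ref{isolated}. By Lemma \ref{companion}, the
non-ordinary locus contains the isolated point $L$ and the point $L'\neq L$.
\end{proof}

\begin{thm}\label{converse}
\begin{enumerate}
\item Suppose that $v_\psi=r$ for all $\psi$, and that $2\leq r\leq d-2$, $f\geq2$
and $e\geq p$. Then there is a $V$ such that the non-ordinary locus of $X^{\bv}(V)$
consists of exactly two points.
\item Suppose that $\bv$ satisfies neither {\rm(A)} nor {\rm(B)}. Let $K'/K$ be
totally ramified of degree $N\geq p^f+2$. Then there is a representation $V'$ of
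$G_{K'}$ such that the non-ordinary locus of $X^{\bv'}(V')$ is disconnected.
\end{enumerate}
\end{thm}

\begin{proof}
By the remarks after \eqref{dictionary}, it is enough to find suitable
$\phi$-modules. In (1) we have $n=f$, $q_i=p$, $h_i=e$ and $R(\mu)=\{d-r\}$. So
Proposition \ref{parallel} applies.

In (2), let $\mu$ be the normalized type attached to $\bv'$. It is $N$ times the one
attached to $\bv$. So unequal entries of $\mu_i$ differ by at least $N\geq q_i+2$.
By \eqref{reduction}, the failure of (A) and (B) means that either \eqref{bad}
holds, or $n\geq2$ and $R(\mu)=\{r\}$ with $2\leq r\leq d-2$. We apply Proposition
\ref{nonparallel} in the first case and Proposition \ref{parallel} in the second.
\end{proof}

A constant type $v_\psi=r$ satisfies (A) if $r\in\{1,d-1\}$, and (B) if $f=1$. So
Theorems \ref{main} and \ref{converse} give both theorems of the introduction.

\section{Application}

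Suppose that $V$ has a finite flat model. Let $E$ be a finite extension of $\Q_p$
that contains the conjugates of $K$ and whose residue field contains $\F$. We take
$E$ so large that every connected component of $X^{\bv}(V)$ has a point over its
residue field. Let $R^{\bv}$ be the framed flat deformation ring of $V$ of Hodge
type $\bv$ over the ring of integers of $E$.

The scheme $\Spec R^{\bv}[1/p]$ is regular by \cite[2.3]{Ki2}, so its connected
components are irreducible. By \cite[Corollary 2.4.10]{Ki2}, they correspond
bijectively to the connected components of $X^{\bv}(V)$. Under this bijection, the
component of a lift of $V$ goes to the component containing the reduction of its
Kisin module. We call a lift non-ordinary if this reduction is non-ordinary. For
$v_\psi=r$ with $0<r<d$, this means that the associated $p$-divisible group and its
dual are connected.

\begin{thm}
\begin{enumerate}
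\item Under the hypotheses of Theorem \ref{main}, all non-ordinary lifts of $V$ of
type $\bv$ lie on a single irreducible component of $\Spec R^{\bv}[1/p]$.
\item Suppose that $\bv$ satisfies {\rm(A)} and has a non-trivial embedding. Then
the irreducible components of $\Spec R^{\bv}[1/p]$ are indexed by the polynomials
in Proposition \ref{typeA}, applied to the normalized $\phi$-module of $V$ or to
its dual.
\item Under the hypotheses of Theorem \ref{converse}(1), there is a $V$ whose
non-ordinary lifts of type $\bv$ fill exactly two irreducible components.
\end{enumerate}
\end{thm}

\begin{proof}
Combine the above bijection with Theorem \ref{main}, Proposition \ref{typeA} and
Theorem \ref{converse}(1), respectively.
\end{proof}

\end{document}
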